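\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\G{\mathcal G}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Diameters of Markoff graphs modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 5$ be a prime. The three Vieta involutions define a graph on the primitive solutions of the Markoff equation modulo $p^k$. It is shown that the diameter of this graph has order $k$, and so is logarithmic in the number of vertices. The proof gives a criterion for logarithmic diameter which applies to groups of automorphisms of any smooth surface over $\Z_p$. A lower bound of order $k^{-4}$ for the spectral gap of the Markoff graph is also obtained.
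\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the quantitative theory of strong approximation for the Markoff surface. Accounts of the subject can be found in the papers of Bourgain, Gamburd and Sarnak \cite{BGS16,BGS26} and in Gamburd's survey \cite{Gam}.

The equation
\begin{equation}\label{markoff}
x^2+y^2+z^2=xyz
\end{equation}
is preserved by the three \emph{Vieta involutions}
\[
\sigma_1:x\mapsto yz-x,\qquad \sigma_2:y\mapsto xz-y,\qquad \sigma_3:z\mapsto xy-z,
\]
each of which leaves the other two coordinates unchanged. Let $p\geq 5$ be a prime and let $q=p^k$. The \emph{Markoff graph} $\G_q$ has as vertices the solutions of \eqref{markoff} in $(\Z/q\Z)^3$ which are nonzero modulo $p$. Each vertex $Q$ is joined to $\sigma_1Q$, $\sigma_2Q$ and $\sigma_3Q$, loops being allowed. Dividing the coordinates by $3$ gives the classical equation $x^2+y^2+z^2=3xyz$, which therefore has the same graphs.

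Most of the work on these graphs is about their connectedness. Bourgain, Gamburd and Sarnak \cite{BGS26} found a giant component in $\G_p$. Chen \cite{Chen} proved a divisibility theorem for the sizes of the components, which shows that there is no other component when $p$ is large. An elementary proof of this divisibility is due to Martin \cite{Mar}, and an explicit threshold for $p$ to Eddy, Fuchs, Litman, Martin and Tripeny \cite{EFLMT}. A recent preprint of Jabara \cite{Jab}, which is partly computer assisted, covers the remaining primes.

\smallskip
\noindent{\bf Theorem A.} {\em The graph $\G_p$ is connected for all sufficiently large primes \cite{BGS26,Chen,EFLMT}, and in fact for every prime $p\geq5$ \cite{Jab}.}
\smallskip

The passage from transitivity modulo $p$ to transitivity modulo $p^k$ was announced by Bourgain, Gamburd and Sarnak. A proof by means of $p$-adic flows was given by Jang \cite{Jang}.

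Much less is known about distances. Bourgain, Gamburd and Sarnak conjectured that the graphs $\G_p$ form a family of expanders; see \cite{Gam}, and \cite{dCIL} for numerical evidence. The same question arises for the graphs $\G_{p^k}$. Expansion would give
\begin{equation}\label{logdiam}
\diam\G_q=O(\log q),
\end{equation}
which is the least possible order for graphs of bounded degree. Bellah, Chen, Fuchs and Ye \cite{BCFY} used this conditional bound to estimate integral lifts of solutions modulo $p$. The paths constructed unconditionally in \cite{FLLT,BCFY} run along conics, and their lengths are only bounded by a power of the modulus. To our knowledge, \eqref{logdiam} has not been proved for any infinite set of moduli.

In the present paper we prove \eqref{logdiam} for the powers of any fixed prime $p\geq 5$. We keep the connectedness of $\G_p$ as a hypothesis in order to show where Theorem A enters.

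\begin{thm}\label{thm-markoff}
Let $p\geq5$ be a prime such that $\G_p$ is connected. Then for all $k\geq1$,
\[
(2k-2)\log_2p-2\ \leq\ \diam\G_{p^k}\ \leq\ C\big(A_p\,k+k^{4/5}\diam\G_p\big),
\]
where $C$ is an absolute constant and $A_p$ depends only on $p$. In particular, $\diam\G_{p^k}$ has exact order $k$ as $k\to\infty$.

Moreover, one can take $A_p=\log p$ if $p\equiv1\pmod 4$ or $p\equiv1,2,4\pmod 7$.
\end{thm}

Thus every solution of $x^2+y^2+z^2=3xyz$ modulo $p^k$ which is nonzero modulo $p$ is the reduction of a Markoff triple at depth $O_p(k)$ in the Markoff tree. The primes in the last assertion have density $3/4$. For them, \eqref{logdiam} holds with an absolute constant as soon as $k\geq p^{10}$, since $\G_p$ has at most $2p^2$ vertices. If \eqref{logdiam} holds for these primes, then it holds uniformly for all their powers.

The theorem rests on a general criterion. Let $X$ be a \emph{smooth surface over $\Z_p$}, that is, a smooth $\Z_p$-scheme of finite type and relative dimension $2$. Let $\Gamma$ be a group with a finite symmetric generating set, acting on $X$ by automorphisms. For $P\in X(\Z_p)$, denote by $\G_k(P)$ the Schreier graph of the orbit of $P$ in $X(\Z/p^k\Z)$.

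\begin{thm}\label{thm-general}
Let $p$ be an odd prime. Suppose that $P$ is fixed by finitely many elements of $\Gamma$ whose derivatives at $P$, in some basis of the tangent lattice, have algebraic entries and generate a Zariski dense subgroup of $\SL_2$. Then $\diam\G_k(P)=O(k)$.
\end{thm}

The known results on expansion modulo $p^k$ that we use \cite{BG,SG} concern linear groups. They do not apply to the group of Vieta involutions, which contains words of exponentially large degree. We apply them only to the derivatives of the stabilizer of one point. At distance $p^{-N}$ from that point the stabilizer acts linearly modulo $p^{2N}$, and one commutator gives control almost up to $p^{5N/2}$. In this way the number of correct digits is multiplied by $5/2$ while the length of the word is only doubled, apart from a term $O(N)$. The inequality $2<5/2$ leads to the linear bound.

We do not prove that the graphs $\G_{p^k}$ are expanders, and we obtain no new bound for $\diam\G_p$. The next result falls short of expansion by a power of the logarithm of the modulus.

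\begin{thm}\label{thm-gap}
Let $p\geq5$ be a prime such that $\G_p$ is connected. There is $c_p>0$ such that, for all $k\geq1$, the second largest eigenvalue of the adjacency operator of $\G_{p^k}$ is at most $3-c_pk^{-4}$.
\end{thm}

Section \ref{S-linear} recalls what is needed about subgroups of $\SL_2(\Z_p)$. In Section \ref{S-series}, automorphisms are expanded as power series on a residue disc. Section \ref{S-induced} contains the passage from one level to a higher one, and Theorem \ref{thm-general} is deduced in Section \ref{S-diameter}. The Markoff surface is treated in the last two sections, which prove Theorems \ref{thm-markoff} and \ref{thm-gap}.

\section{Congruence quotients of subgroups of $\SL_2(\Z_p)$}\label{S-linear}

We fix some notation and state the one deep result on which the proofs depend.

Throughout, $p$ is odd and $v$ is the $p$-adic valuation. The valuation of a vector is the least valuation of its coordinates. A vector of valuation $0$ is called \emph{primitive}. The standard basis of $\Z_p^2$ is $e_1,e_2$. For $c\geq0$, let $G(c)$ be the group of matrices in $\SL_2(\Z_p)$ congruent to $I$ modulo $p^c$. It is normal in $\GL_2(\Z_p)$. The matrices
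\[
E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
satisfy
\begin{equation}\label{sl2}
[E_+,E_-]=H,\qquad [H,E_\pm]=\pm2E_\pm .
\end{equation}

The following theorem of Salehi Golsefidy extends work of Bourgain and Gamburd \cite{BG}. We state it for $\SL_2$.

\begin{thm}[{\cite[Theorem 2]{SG}}]\label{SG}
Let $K$ be a number field and let $\Omega\subset\SL_2(K)$ be a finite symmetric set which generates a Zariski dense subgroup $\Lambda$ of $\SL_2$. Let $\mathfrak p$ range over the finite places of $K$ at which $\Omega$ is integral, and let $n\geq1$. Then the Cayley graphs of the groups $\Lambda \bmod \mathfrak p^n$ with respect to $\Omega$ form a family of expanders.
\end{thm}

Balls in an expander grow exponentially until they contain half of the vertices. Hence there is a constant $C_\Omega$ with the following property. For every prime $p$ and every embedding $K\subset\Q_p$ for which $\Omega$ is integral,
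\begin{equation}\label{lineardiam}
\diam\operatorname{Cay}(\Lambda\bmod p^n,\ \Omega)\leq C_\Omega\,n\log p\qquad(n\geq1).
\end{equation}

\section{Power series on a residue disc}\label{S-series}

In this section and the next two, $X$, $\Gamma$ and $P\in X(\Z_p)$ are fixed as in the introduction. The word length of $\gamma\in\Gamma$ is denoted by $|\gamma|$.

For $Q,Q'\in X(\Z_p)$, let $v(Q,Q')$ be the supremum of the integers $n\geq0$ such that $Q$ and $Q'$ have the same image in $X(\Z/p^n\Z)$. Automorphisms preserve this quantity. For $1\leq N\leq\infty$, put
\[
\Gamma_N=\{\gamma\in\Gamma:\ v(\gamma P,P)\geq N\}.
\]
Thus $\Gamma_N$ is the stabilizer of $P$ modulo $p^N$, and $\Gamma_\infty$ is the stabilizer of $P$.

Since $X$ is smooth, its completed local ring at the reduction of $P$ is $\Z_p[[u_1,u_2]]$, where $u_1,u_2$ vanish at $P$. By a linear change, these coordinates can be adapted to any basis of the tangent lattice. They identify the residue disc $\{Q: v(Q,P)\geq1\}$ with $p\Z_p^2$. The point $P$ becomes $0$, and $v(\xi,\eta)$ becomes $v(\xi-\eta)$. An element $\gamma\in\Gamma_1$ acts on the disc by a pair of power series with coefficients in $\Z_p$. Let $D_\gamma\in\GL_2(\Z_p)$ be its Jacobian matrix at $0$. The map $\gamma\mapsto D_\gamma$ is a homomorphism on $\Gamma_\infty$.

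Let $\Z_p\langle w\rangle$ be the ring of power series in $w=(w_1,w_2)$ whose coefficients lie in $\Z_p$ and tend to $0$. Such a series is determined by its values on $\Z_p^2$. Congruences between series are always understood coefficientwise. The set $\Z_p\langle w\rangle^2$ is closed under composition, and composition commutes with reduction modulo $p^n$. Let $\mathcal A$ be its group of invertible elements.

For finite $N\geq1$ and $\gamma\in\Gamma_N$, define
\[
\gamma^{[N]}(w)=p^{-N}\gamma(p^Nw).
\]
The next lemma is the linearization used by desJardins and Zieve \cite{DZ} to lift cycles of polynomials, and by Fan and Liao \cite{FL} for convergent series in one variable.

\begin{lem}\label{lem-linearization}
The map $\gamma\mapsto\gamma^{[N]}$ is a homomorphism from $\Gamma_N$ to $\mathcal A$, and
\[
\gamma^{[N]}(w)\equiv p^{-N}\gamma(0)+D_\gamma w\pmod{p^N}.
\]
\end{lem}

\begin{proof}
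The constant term $p^{-N}\gamma(0)$ is integral because $\gamma\in\Gamma_N$. For $j\geq1$, the rescaling multiplies the coefficients of degree $j$ by $p^{N(j-1)}$. This proves the congruence and shows that $\gamma^{[N]}\in\Z_p\langle w\rangle^2$. The identity $(\gamma_1\gamma_2)^{[N]}=\gamma_1^{[N]}\circ\gamma_2^{[N]}$ holds at every point of $\Z_p^2$, hence as an identity of series.
\end{proof}

We also need the usual estimate for commutators. The Jacobian matrix of $F\in\Z_p\langle w\rangle^2$ is written $F'$.

\begin{lem}\label{lem-commutator}
Let $f=\id+p^aF$ and $g=\id+p^bG$ belong to $\mathcal A$, where $a,b\geq1$ and $F,G\in\Z_p\langle w\rangle^2$. Then
\[
fgf^{-1}g^{-1}\equiv\id+p^{a+b}(F'G-G'F)\pmod{p^{a+b+\min(a,b)}}.
\]
\end{lem}

\begin{proof}
Put $m=\min(a,b)$. Taylor's formula gives
\[
f\circ g\equiv\id+p^aF+p^bG+p^{a+b}F'G\pmod{p^{a+2b}},
\]
and similarly for $g\circ f$. So $f\circ g=g\circ f+p^{a+b}J$, with $J\equiv F'G-G'F\pmod{p^m}$. Now compose on the right with $(g\circ f)^{-1}$, which is congruent to $\id$ modulo $p^m$.
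\end{proof}

\section{Induced dynamics on $X(\Z/p^n\Z)$}\label{S-induced}

This section shows how short words at a given level produce short words at a level about $5/2$ times as large.

Let $c\geq0$ be an integer and let $A\geq1$. We say that $P$ has \emph{property $L(c,A)$} if, for every $g\in G(c)$ and every $n\geq1$, there is $h\in\Gamma_\infty$ with
\[
|h|\leq An\qquad\text{and}\qquad D_h\equiv g\pmod{p^n}.
\]
This property implies $L(c',A)$ for all $c'\geq c$. For an integer $N\geq 2$, put
\[
N^+=N+3\lfloor N/2\rfloor\ \geq\ (5N-3)/2.
\]

We first study the action of the stabilizer on a small sphere around $P$. The second half of the proof is one step of the Solovay--Kitaev procedure, which was introduced for $\SL_2(\Z/p^n\Z)$ by Gamburd and Shahshahani \cite{GS}; see also \cite{Bra}.

\begin{prop}\label{prop-sphere}
Suppose that $P$ has property $L(c,A)$ with $c\geq1$, and let $N\geq2c$. Let $\xi,\eta$ be points of the residue disc with $v(\xi)=N$ and $v(\xi-\eta)\geq N+c$. Then there is $h\in\Gamma_\infty$ such that
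\[
|h|\leq5AN\qquad\text{and}\qquad h\xi\equiv\eta\pmod{p^{N^+}}.
\]
\end{prop}

\begin{proof}
Write $\xi=p^N\xi_0$ and $\eta=p^N\eta_0$, and put $a=\lfloor N/2\rfloor\geq c$. The vector $\xi_0$ is primitive and $\eta_0\equiv\xi_0\pmod{p^c}$. In a basis of $\Z_p^2$ beginning with $\xi_0$, we have $\eta_0=(\alpha,\beta)$ with $\alpha\equiv1$ and $\beta\equiv0$ modulo $p^c$. The matrix $\left(\begin{smallmatrix}\alpha&0\\\beta&\alpha^{-1}\end{smallmatrix}\right)$ in this basis defines an element $g\in G(c)$ with $g\xi_0=\eta_0$.

Choose $h_0\in\Gamma_\infty$ with $|h_0|\leq AN$ and $D_{h_0}\equiv g\pmod{p^N}$. By Lemma \ref{lem-linearization}, the primitive vector $\xi_1=h_0^{[N]}(\xi_0)$ is congruent to $\eta_0$ modulo $p^N$. As $2a\leq N$, we can write
\[
\eta_0=\xi_1+p^{2a}t,\qquad t\in\Z_p^2 .
\]

There are integral matrices $U,V$ of trace zero such that $[U,V]\xi_1=t$. Indeed, take a basis beginning with $\xi_1$, and let $t=(t_1,t_2)$ in this basis. For $U=t_1E_+-\frac{t_2}{2}H$ and $V=E_-$, the relations \eqref{sl2} give $[U,V]=t_1H+t_2E_-$, whose first column is $t$.

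The matrices $I+p^aU$ and $I+p^aV$ have determinant $1$ modulo $p^{2a}$. So they are congruent modulo $p^{2a}$ to elements of $G(a)\subset G(c)$. By property $L(c,A)$ and Lemma \ref{lem-linearization}, there are $h_1,h_2\in\Gamma_\infty$, of length at most $2aA\leq AN$, with
\[
h_1^{[N]}(w)\equiv w+p^aUw,\qquad h_2^{[N]}(w)\equiv w+p^aVw\pmod{p^{2a}}.
\]
Lemma \ref{lem-commutator} now yields
\[
(h_1h_2h_1^{-1}h_2^{-1})^{[N]}(\xi_1)\equiv\xi_1+p^{2a}[U,V]\xi_1=\eta_0\pmod{p^{3a}}.
\]
The element $h=h_1h_2h_1^{-1}h_2^{-1}h_0$ has the required properties, since $N+3a=N^+$.
\end{proof}

Two quantities will be followed from level to level. Let $R_n$ be the least integer $R$ such that every $Q\in\Gamma P$ satisfies $v(\gamma Q,P)\geq n$ for some $\gamma$ with $|\gamma|\leq R$. It is the largest distance from $P$ in the finite connected graph $\G_n(P)$. The sequence $(R_n)$ is nondecreasing, and
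\begin{equation}\label{radius}
\diam\G_n(P)\leq2R_n.
\end{equation}
Further, let
\[
S_n=\min\{|\gamma|:\ v(\gamma P,P)=n\},
\]
with $S_n=\infty$ if there is no such $\gamma$. The separate treatment of words of prescribed size is analogous to the use of ``steps'' in Kuperberg's version of the Solovay--Kitaev algorithm \cite{Kup}.

\begin{prop}\label{prop-recursion}
Suppose that $P$ has property $L(c,A)$ with $c\geq1$, and let $N\geq2c$.\\
\indent{\rm 1)} If $N+c\leq M<N^+$, then $S_M\leq2S_N+5AN$.\\
\indent{\rm 2)} We have $R_{N^+}\leq R_{N+c}+2S_N+5AN$.
\end{prop}

\begin{proof}
We may assume that $S_N<\infty$. Choose $s\in\Gamma$ with $|s|=S_N$ and $v(sP,P)=N$.

1) Apply Proposition \ref{prop-sphere} to $\xi=sP$ and $\eta=\xi+p^Me_1$. Since $M<N^+$, the resulting element $h$ satisfies $v(h\xi,\xi)=M$. Therefore $v(s^{-1}hsP,P)=M$.

2) Let $Q\in\Gamma P$, and choose $\gamma$ with $|\gamma|\leq R_{N+c}$ and $v(\gamma Q,P)\geq N+c$. Put $\xi=s\gamma Q$ and $\eta=sP$. Then $v(\xi,\eta)\geq N+c$, and hence $v(\xi)=v(\eta)=N$. Proposition \ref{prop-sphere} gives $h$ with $|h|\leq 5AN$ and $v(h\xi,\eta)\geq N^+$. That is,
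\[
v(s^{-1}hs\gamma Q,P)\geq N^+.\qedhere
\]
\end{proof}

\section{Logarithmic diameter}\label{S-diameter}

We now solve the two recursions. The constants are kept explicit for the sake of the uniformity in Theorem \ref{thm-markoff}.

\begin{prop}\label{prop-solution}
Suppose that $P$ has property $L(c,A)$ with $c\geq1$. Let $N_0\geq\max(100,12c)$ be an integer, and let $B$ be a real number such that
\[
R_{3N_0}\leq B\qquad\text{and}\qquad S_N\leq B\quad(N_0\leq N\leq3N_0).
\]
Then $R_k\leq26Ak+3Bk^{4/5}$ for all $k\geq1$.
\end{prop}

\begin{proof}
To an integer $M>3N_0$ we associate $N=\lceil(2M+4)/5\rceil$. We have $N\leq(2M+8)/5$, $M>96$ and $c<M/36$. It follows that
\[
N_0\leq N\leq\frac{5M}{12},\qquad N+c\leq\frac M2,\qquad N^+>M .
\]

We claim that $S_M\leq13AM+BM^{4/5}$ for all $M\geq N_0$. This is clear for $M\leq3N_0$. For $M>3N_0$, assertion 1) of Proposition \ref{prop-recursion} and induction give
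\begin{equation}\label{step}
S_M\leq2S_N+5AN\leq31AN+2BN^{4/5}\leq13AM+BM^{4/5}.
\end{equation}
The last inequality holds because $31\cdot5<13\cdot12$ and $2^5\cdot5^4<12^4$. This proves the claim.

The bound for $R_M$ is also clear for $M\leq3N_0$. For $M>3N_0$, we use assertion 2) of Proposition \ref{prop-recursion}, the inequality \eqref{step} and induction:
\begin{align*}
R_M\leq R_{N^+}&\leq R_{N+c}+13AM+BM^{4/5}\\
&\leq26AM+(3\cdot2^{-4/5}+1)BM^{4/5}\leq26AM+3BM^{4/5}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $\Lambda\subset\SL_2(\Z_p)$ be the group generated by the given derivatives. Its closure is an infinite compact $p$-adic Lie group, so its Lie algebra is nonzero. This Lie algebra is normalized by a Zariski dense subgroup, so it is an ideal of $\mathfrak{sl}_2(\Q_p)$ and therefore equals $\mathfrak{sl}_2(\Q_p)$. Hence the closure of $\Lambda$ is open and contains $G(c)$ for some $c\geq1$. The entries of the generators lie in a number field $K\subset\Q_p$. By \eqref{lineardiam}, the point $P$ has property $L(c,A)$ for some $A$.

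If the orbit $\Gamma P$ is finite, the diameters are bounded. Suppose that it is infinite. Each set $X(\Z/p^n\Z)$ is finite, so the orbit contains distinct points congruent modulo $p^n$, for every $n$. Thus $S_{N_1}<\infty$ for some $N_1\geq\max(100,12c)$.

It follows that $S_M<\infty$ for all $M\geq N_1+c$. Indeed, for $M<N_1+2c$ we apply assertion 1) of Proposition \ref{prop-recursion} with $N=N_1$. For larger $M$ we apply it with $N=M-c$ and use induction. So the hypotheses of Proposition \ref{prop-solution} hold with $N_0=N_1+c$ and some finite $B$. We conclude by \eqref{radius}.
\end{proof}

\section{Markoff dynamics}\label{S-markoff}

From now on $p\geq5$, and $\Gamma$ is generated by $\sigma_1,\sigma_2,\sigma_3$. Let $X$ be the complement of the origin in the surface \eqref{markoff} over $\Z_p$. At a singular point of a fibre we would have $2x^2=2y^2=2z^2=xyz$, and then \eqref{markoff} forces $x=y=z=0$. So $X$ is smooth. The vertex set of $\G_{p^k}$ is $X(\Z/p^k\Z)$. Every vertex lifts to $X(\Z_p)$ and has $p^2$ lifts at the next level.

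We use the rotations along conics of \cite{BGS26}. Put
\[
\tau_1=\sigma_3\sigma_2,\qquad\tau_2=\sigma_3\sigma_1,\qquad
\Theta(x)=\begin{pmatrix}0&1\\-1&x\end{pmatrix}.
\]
The map $\tau_1$ fixes $x$ and multiplies the column vector $(y,z)$ by $\Theta(x)^2$. Likewise, $\tau_2$ fixes $y$ and multiplies $(x,z)$ by $\Theta(y)^2$.

Let $m$ be a positive integer prime to $p$. A point $P=(x_0,y_0,z_0)\in X(\Z_p)$ will be called \emph{$m$-special} if the following two conditions hold:\\
\indent (a) each of $x_0$ and $y_0$ has the form $\lambda+\lambda^{-1}$ with $\lambda^{2m}=1$;\\
\indent (b) $x_0^2-4$, $y_0^2-4$ and $\delta=2z_0-x_0y_0$ are units of $\Z_p$.\\
The coordinates of such a point are algebraic. Since $\delta$ is the partial derivative of the equation with respect to $z$, we may take $u_1=x-x_0$ and $u_2=y-y_0$ as coordinates on its residue disc.

\begin{lem}\label{lem-exists}
For every $p\geq5$ there is an $m$-special point with $m=(p^2-1)/2$.
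\end{lem}

\begin{proof}
Take $y_0=1$, which corresponds to a primitive sixth root of unity; note that $6$ divides $2m$. The equation for $z$ then has discriminant $-3x^2-4$. We look for $\bar x\in\F_p\setminus\{\pm2\}$ such that $-3\bar x^2-4$ is a nonzero square. For $p=5$ take $\bar x=0$, and for $p=7$ take $\bar x=3$. For $p\geq11$, the conic $d^2+3x^2=-4$ has at least $p-1\geq10$ points over $\F_p$. At most two of them have $d=0$, and at most four have $x=\pm2$. So $\bar x$ exists.

Let $\lambda$ be the Teichm\"uller lift of a root of $T^2-\bar xT+1$ in $\F_{p^2}$. Then $\lambda^{2m}=1$, and Frobenius sends $\lambda$ to $\lambda$ or $\lambda^{-1}$. Hence $x_0=\lambda+\lambda^{-1}$ lies in $\Z_p$, and it reduces to $\bar x$. Hensel's lemma provides $z_0$, and $\delta^2=-3x_0^2-4$ is a unit.
\end{proof}

\begin{prop}\label{prop-special}
Let $P$ be an $m$-special point. Then $g_1=\tau_1^m$ and $g_2=\tau_2^m$ fix $P$, and
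\[
D_{g_1}=\begin{pmatrix}1&0\\\alpha&1\end{pmatrix},\quad
D_{g_2}=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\quad\text{where}\quad
\alpha=\frac{2m\delta}{x_0^2-4},\quad\beta=\frac{2m\delta}{y_0^2-4}.
\]
The point $P$ has property $L(0,A)$ for some $A$. If $p\equiv1\pmod4$ or $p\equiv1,2,4\pmod7$, then $m$ and $P$ can be chosen so that $A=O(\log p)$, with an absolute implied constant.
\end{prop}

\begin{proof}
For $x=\lambda+\lambda^{-1}\neq\pm2$, the eigenvalues of $\Theta(x)$ are $\lambda^{\pm1}$. Therefore
\[
\Theta(x)^{2m}=\frac{\lambda^{2m}+\lambda^{-2m}}2\,I+\frac{\lambda^{2m}-\lambda^{-2m}}{\lambda-\lambda^{-1}}\Big(\Theta(x)-\frac x2I\Big).
\]
At $x=x_0$ this matrix is $I$, so $g_1$ fixes $P$. We differentiate, using $\frac d{dx}=\frac{\lambda}{\lambda-\lambda^{-1}}\frac d{d\lambda}$, and obtain
\begin{equation}\label{twist}
\Theta(x)^{2m}=I+(x-x_0)W(x),\qquad W(x_0)=\frac{4m}{x_0^2-4}\Big(\Theta(x_0)-\frac{x_0}2I\Big),
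\end{equation}
where $W$ has entries in $\Z_p[x]$. The first coordinate of $W(x_0)(y_0,z_0)$ is $\alpha$. This gives $D_{g_1}$, and the case of $g_2$ is symmetric.

The numbers $\alpha$ and $\beta$ are algebraic and are units of $\Z_p$. So the closure of the group generated by $D_{g_1}$ and $D_{g_2}$ contains all elementary matrices, and equals $\SL_2(\Z_p)$. In particular the group is Zariski dense. Let $\Omega=\{D_{g_1}^{\pm1},D_{g_2}^{\pm1}\}$. Since $|g_i|\leq2m$, the estimate \eqref{lineardiam} gives $L(0,A)$ with $A=\max(1,2mC_\Omega\log p)$.

If $p\equiv1\pmod4$, the point $(0,1,\sqrt{-1})$ is $6$-special, with $\alpha=-6\sqrt{-1}$ and $\beta=-8\sqrt{-1}$. If $p\equiv1,2,4\pmod7$, the point $(1,1,(1+\sqrt{-7})/2)$ is $3$-special, with $\alpha=\beta=-2\sqrt{-7}$. In each case the integer $m$, the number field and the set $\Omega$ do not depend on $p$.
\end{proof}

Fix a special point $P$ with property $L(0,A)$. It remains to see that its orbit meets every vertex, and to control the first levels. Transitivity at all levels is known for the full automorphism group \cite{Jang}. We give a proof for $\Gamma$, since we need bounds on the lengths.

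\begin{lem}\label{lem-steps}
If $\G_p$ is connected, then $S_j<\infty$ for all $j\geq1$.
\end{lem}

\begin{proof}
Suppose that $S_1=\infty$. Then $\Gamma_1=\Gamma_2$. So reduction modulo $p$ is an equivariant bijection from the orbit $O$ of $P$ in $X(\Z/p^2\Z)$ onto $X(\F_p)$. We distinguish two cases.

\emph{Case $p\equiv1\pmod4$.} Let $(x,y,z)\in O$ lie above $(2,0,2\sqrt{-1})$, and write $\Theta(x)^2=I+J$. Then
\[
J\equiv2\begin{pmatrix}-1&1\\-1&1\end{pmatrix}\pmod p,\qquad J^2\equiv0\pmod p.
\]
As $p\geq5$, it follows that $(I+J)^p\equiv I+pJ\pmod{p^2}$. Moreover $J(y,z)\equiv2(z-y)(1,1)$ is nonzero modulo $p$. Thus $\tau_1^p$ fixes $(x,y,z)$ modulo $p$ but not modulo $p^2$, a contradiction.

\emph{Case $p\equiv3\pmod4$.} We apply Martin's argument \cite{Mar} modulo $p^2$. Since $-1$ is not a square, no point of $X(\F_p)$ has a coordinate equal to $0$ or $\pm2$. So the functions
\[
\varphi_1=\frac x{yz},\qquad\varphi_2=\frac y{xz},\qquad\varphi_3=\frac z{xy}
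\]
are defined on $O$, with values in $\Z/p^2\Z$. They satisfy $\varphi_1+\varphi_2+\varphi_3=1$ and $\varphi_i+\varphi_i\circ\sigma_i=1$. Summation over $O$ gives $2|O|\equiv3|O|\pmod{p^2}$, so $p^2$ divides $|O|$. On the other hand, each $x\in\F_p\setminus\{0,\pm2\}$ gives a smooth conic, with at most $p+1$ points. Hence $0<|O|\leq(p-3)(p+1)<p^2$, a contradiction.

Now suppose that $S_j<\infty$, and let $v(sP,P)=j$. By property $L(0,A)$ and Lemma \ref{lem-linearization}, we may multiply $s$ on the left by an element of $\Gamma_\infty$ so that $sP=(x,y,z)$ satisfies $v(x-x_0)=j$. By \eqref{twist} and the binomial formula,
\[
\Theta(x)^{2mp}\equiv I+p(x-x_0)W(x)\pmod{p^{j+2}}.
\]
The first coordinate of $W(x)(y,z)$ is congruent to the unit $\alpha$ modulo $p$. Hence $v(g_1^psP,sP)=j+1$, and the element $s^{-1}g_1^ps$ shows that $S_{j+1}<\infty$.
\end{proof}

\begin{lem}\label{lem-first}
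If $\G_p$ is connected, then for all $j\geq1$ the graph $\G_{p^j}$ is connected, and
\[
S_j\leq2R_j+1,\qquad R_{j+1}\leq R_j+A+S_j .
\]
\end{lem}

\begin{proof}
The cosets of $\Gamma_j$ have representatives of length at most $R_j$. By Schreier's lemma, $\Gamma_j$ is generated by elements of length at most $2R_j+1$. Lemma \ref{lem-steps} says that $\Gamma_j\neq\Gamma_{j+1}$, so one of these generators lies outside $\Gamma_{j+1}$. This proves the first inequality.

Suppose that $\G_{p^j}$ is connected, and let $Q\in X(\Z_p)$. Choose $\gamma$ with $|\gamma|\leq R_j$ and $v(\gamma Q,P)\geq j$. If this valuation exceeds $j$, then $\gamma$ already joins $Q$ to $P$ in $\G_{p^{j+1}}$. Otherwise, take $s$ with $|s|=S_j$ and $v(sP,P)=j$. The group $\SL_2(\F_p)$ is transitive on nonzero vectors. By property $L(0,A)$ with $n=1$ and Lemma \ref{lem-linearization}, there is $h\in\Gamma_\infty$ with $|h|\leq A$ and $v(h\gamma Q,sP)\geq j+1$. Then $s^{-1}h\gamma$ joins $Q$ to $P$ in $\G_{p^{j+1}}$. This proves the connectedness, by induction, together with the second inequality.
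\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-markoff}]
The graph $\G_{p^k}$ has at least $p^{2k-2}$ vertices, and a ball of radius $r$ contains at most $3\cdot2^r$ of them. This gives the lower bound.

Choose $P$ and $A$ by Lemma \ref{lem-exists} and Proposition \ref{prop-special}, and put $d=\diam\G_p$. By Lemma \ref{lem-first}, we have $\G_{p^k}=\G_k(P)$ and $R_{j+1}+A\leq3(R_j+A)$. Since $R_1\leq d$, it follows that
\[
R_j\leq3^{j}(d+A),\qquad S_j\leq3^j(d+A)\qquad(j\geq1).
\]
We can therefore apply Proposition \ref{prop-solution} with $c=1$, $N_0=100$ and $B=3^{300}(d+A)$. By \eqref{radius},
\[
\diam\G_{p^k}\leq52Ak+6\cdot3^{300}(d+A)k^{4/5}.
\]
This is the upper bound, with $A_p=A$. The last assertion of the theorem follows from that of Proposition \ref{prop-special}.
\end{proof}

\begin{rem}
The computation of $D_{g_1}$ and $D_{g_2}$ is unchanged on the surface $x^2+y^2+z^2=xyz+\kappa$ with $\kappa\in\Z$. Every solution modulo $p$ with $x,y\neq\pm2$ and $2z\neq xy$ lifts to a special point, by the Teichm\"uller lifts used in Lemma \ref{lem-exists}. By Theorem \ref{thm-general}, the component of this point modulo $p^k$ has diameter $O(k)$.
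\end{rem}

\section{Spectral gap}\label{S-gap}

The words of Section \ref{S-induced} are controlled only near one point. To bound eigenvalues we use longer words which act as translations on a whole ball. They are iterated commutators, as in \cite{GS,Bra}. We keep the special point $P$ and assume that $\G_p$ is connected.

\begin{lem}\label{lem-translations}
There is $\ell>0$, depending only on $p$, with the following property. For every $j\geq4$ there are $t_1,t_2\in\Gamma_2$, of length at most $\ell j^2$, such that
\[
t_i\xi\equiv\xi+p^{j-1}e_i\pmod{p^j}\qquad\text{for all }\xi\in p^2\Z_p^2 .
\]
\end{lem}

\begin{proof}
Consider the maps $F(w)=Uw+b$ over $\F_p$, with $U$ of trace zero. We say that $\gamma\in\Gamma_2$ \emph{realizes $F$ at level $a\geq1$} if $\gamma^{[2]}\equiv\id+p^aF\pmod{p^{a+1}}$. At a fixed level, a product realizes the sum. If $F$ and $G$ are realized at levels $a$ and $a'$, then by Lemma \ref{lem-commutator} a commutator realizes the bracket $F'G-G'F$ at level $a+a'$.

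Every $F$ is realized at level $1$. For linear $F$ this follows from property $L(0,A)$ and Lemma \ref{lem-linearization}. By Lemma \ref{lem-steps} there is $s$ with $v(sP,P)=2$. Then $s^{[2]}(w)\equiv D_sw+b\pmod{p^2}$ with $b$ primitive. If $h$ realizes $Uw$ at level $1$, then $shs^{-1}$ realizes $V(w-b)$, where $V=D_sUD_s^{-1}$. Subtracting $Vw$, we realize the constant $-Vb$. As $V$ ranges over the matrices of trace zero, this constant ranges over $\F_p^2$.

Let $\mathcal B$ be the set of scalar multiples of $E_+w$, $E_-w$, $Hw$, $e_1$ and $e_2$. By \eqref{sl2} and the identities $He_1=e_1$ and $He_2=-e_2$, every element of $\mathcal B$ is a bracket of two elements of $\mathcal B$. Let $\ell_a$ be the least length which suffices to realize each element of $\mathcal B$ at level $a$. Then $\ell_1<\infty$ and $\ell_{a+a'}\leq2\ell_a+2\ell_{a'}$. By induction on $r$, we get $\ell_a\leq4^r\ell_1$ for $a\leq2^r$, and hence $\ell_a\leq4a^2\ell_1$. It remains to choose $t_i$ realizing $e_i$ at level $j-3$.
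\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Let $Tf=\sum_if\circ\sigma_i$ be the adjacency operator. Using the counting measure, put
\[
\mathcal E(f)=\sum_{i=1}^3\|f\circ\sigma_i-f\|^2=2\langle(3-T)f,f\rangle .
\]
The triangle inequality gives $\|f\circ\gamma-f\|^2\leq|\gamma|^2\mathcal E(f)$ for all $\gamma\in\Gamma$.

For $j\geq4$, let $\mathcal H_j$ be the space of functions on $X(\Z/p^j\Z)$ whose sum over each fibre of the reduction to $X(\Z/p^{j-1}\Z)$ is zero. It is the orthogonal complement of the functions coming from level $j-1$, and it is invariant under $T$. So the spectrum of $\G_{p^k}$ consists of that of $\G_{p^{\min(k,3)}}$ and those of $T$ on $\mathcal H_4,\dots,\mathcal H_k$. The graphs at the first three levels are connected. It is therefore enough to show that $\|f\|^2\leq C_pj^4\mathcal E(f)$ for $f\in\mathcal H_j$, with $C_p$ depending only on $p$.

Choose $\gamma_1,\dots,\gamma_r\in\Gamma$, of length at most $R_2$, such that the points $\gamma_nP$ represent $X(\Z/p^2\Z)$. Let $t_1,t_2$ be given by Lemma \ref{lem-translations}. Each fibre lies above one of the points $\gamma_nP \bmod p^2$. It can be identified with $\F_p^2$ in such a way that $\gamma_nt_i\gamma_n^{-1}$ acts on it as the translation by $e_i$. For a function $\phi$ of sum zero on $\F_p^2$, Fourier expansion gives
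\[
\|\phi\|^2\leq p^2\sum_{i=1}^2\|\phi(\cdot+e_i)-\phi\|^2 .
\]
Summing over the fibres, we obtain
\[
\|f\|^2\leq p^2\sum_{n=1}^r\sum_{i=1}^2\|f\circ\gamma_nt_i\gamma_n^{-1}-f\|^2\leq2rp^2(2R_2+\ell j^2)^2\,\mathcal E(f).
\]
The numbers $r$, $R_2$ and $\ell$ depend only on $p$, and the theorem follows.
\end{proof}

\end{document}
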